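\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\G}{\mathcal G}
\newcommand*{\X}{\mathcal X}
\newcommand*{\GM}{\mathcal H}
\newcommand*{\OO}{\mathcal O}
\newcommand*{\one}[1]{\mathbf 1_{#1}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}
\title{Steinberg algebras of groupoid models as rings of quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

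\begin{abstract}
  We give a short proof of the theorem of Meyer, Rodatz and Yusof that
  the Steinberg algebra of the groupoid model is the covariance ring
  for any diagram of proper ample groupoid correspondences over an Ore
  monoid.  We show that this Steinberg algebra is a ring of quotients
  of the graded ring of the diagram.  Its universal property follows
  by clearing denominators.  We deduce that it is a bicategorical
  limit, and we recover its description through inductive limits.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Many Steinberg algebras are also characterised by a universal
property.  For instance, a module over the Leavitt algebra \(L(1,n)\)
is a module~\(E\) over the free algebra on \(n\)~generators for which
the generators induce an isomorphism \(E^n\to E\).  Meyer, Rodatz and
Yusof~\cite{MRY} extend this to any diagram \((\X_p)_{p\in P}\) of
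proper correspondences on an ample groupoid, where \(P\) is an Ore
monoid.  Such a diagram has a groupoid model~\(\GM\).  Its Steinberg
bimodules \(F_p=A_R(\X_p)\) have a covariance ring, which is universal
for making the multiplication maps \(F_p\otimes_{F_1}E\to E\)
invertible.  The main theorem of~\cite{MRY}, at the end of Section~7
there, says that this ring is~\(A_R(\GM)\).  It covers Kumjian--Pask
algebras of regular higher-rank graphs and the algebras of
self-similar groups.  Its \(\mathrm C^*\)-algebraic predecessors are
due to Albandik and Meyer \cite{Albandik, AM}.

The proof in~\cite{MRY}, which is the only one we know, computes both
rings.  It builds the covariance ring from inductive limits of spaces
of module maps and identifies these spaces with Steinberg modules
using dual bimodules.  Then it matches their generators and relations
with those coming from a carefully chosen base of~\(\GM\).  This
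article verifies the universal property of~\(A_R(\GM)\) directly, so
that none of these steps is needed.  The graded ring
\(L=\bigoplus F_p\) maps to~\(A_R(\GM)\), and we prove two facts about
this map.  Any element of~\(A_R(\GM)\) is moved into the image
of~\(L\) by right multiplication with some~\(F_p\), and any element of
the kernel is annihilated on the right by some~\(F_p\).  We keep the
generality of~\cite{MRY}: the groupoids may be non-Hausdorff, the
monoid need not be cancellative, the range maps need not be
surjective, and \(R\) is any unital ring.

In Section~\ref{sec:quotients}, we show that the two facts above allow
to extend covariant modules from~\(L\) to the larger ring.  They are a
graded, nonunital form of the classical criterion for a flat
epimorphism in \cite[Theorem~XI.2.1]{Stenstrom}, and our argument
adapts the usual way in which a ring of quotients acts on a localised
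module.  The idea to view Leavitt algebras and Leavitt path algebras
of finite graphs as such rings of quotients is due to Ara and
Brustenga~\cite{AB} and to \'Anh and Siddoway~\cite{AS}, with a
precursor in the work of Rosenmann and Rosset~\cite{RR}.

In Section~\ref{sec:bimodules}, we define the ring~\(L\) of a diagram
of groupoid correspondences.  This ring and the decompositions that we
call frames already occur in \cite[Sections 3 and~4]{MRY}.  We prove
what we need about them.

Section~\ref{sec:model} recalls the groupoid model from
\cite{Albandik, Meyer}.  All we use is that it is a groupoid of
fractions.  Lawson~\cite{Lawson} develops this point of view for
cancellative \'etale categories.

Section~\ref{sec:main} proves the main theorem.  Both facts are
checked near a single object of~\(\GM\), and one compactness lemma
makes them global.  A compactness argument with projective limits is
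also used in \cite[Section~7]{MRY}, there to compare sets in the base
of~\(\GM\).  Apart from basic facts about \'etale groupoids and their
actions, our only input is the construction of~\(\GM\), without which
the theorem cannot be stated.  No result of~\cite{MRY} is used.

Finally, Section~\ref{sec:consequences} deduces the two other forms in
which the theorem appears in~\cite{MRY}.  The ring \(A_R(\GM)\) is a
bicategorical limit, and it is isomorphic to the ring built there from
inductive limits.

\section{Covariant modules and rings of quotients}
\label{sec:quotients}

This section contains the ring theory that we need.  Throughout the
article, \(P\) is an \emph{Ore monoid}, that is,
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item \label{O1} \(pP\cap qP\neq\emptyset\) for all \(p,q\in P\);
\item \label{O2} if \(pq=pq'\), then \(qt=q't\) for some \(t\in P\).
\end{enumerate}
Products of additive groups denote additive spans.  A ring~\(B\) has
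\emph{local units} if each finite subset lies in~\(eBe\) for an
idempotent~\(e\).  A left \(B\)-module~\(E\) is \emph{nondegenerate}
if \(BE=E\).  A homomorphism \(B\to D\) is nondegenerate if it
makes~\(D\) a nondegenerate left \(B\)-module.

Let \(L=\bigoplus_{p\in P}F_p\) be a graded ring with
\(F_pF_q=F_{pq}\) for all \(p,q\in P\).

\begin{definition}[compare {\cite[Section~4]{MRY}}]
  \label{def:covariant}
  A left \(L\)-module~\(E\) is \emph{covariant} if the multiplication
  map \(F_p\otimes_{F_1}E\to E\) is bijective for each \(p\in P\).  A
  \emph{covariant representation} in a ring~\(D\) with local units is
  a homomorphism \(L\to D\) that makes~\(D\) a covariant left
  \(L\)-module.  A \emph{covariance ring} is a ring~\(\OO\) with local
  units and a covariant representation \(\kappa\colon L\to\OO\) such
  that, for each~\(D\), the map \(\varphi\mapsto\varphi\circ\kappa\)
  is a bijection from nondegenerate homomorphisms \(\OO\to D\) to
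  covariant representations in~\(D\).
\end{definition}

A right ideal that contains~\(F_p\) also contains \(F_{pq}=F_pF_q\).
So if finitely many right ideals each contain some~\(F_p\), then
by~\ref{O1} they contain a common one.

\begin{proposition}
  \label{pro:extend}
  Let \(\pi\colon L\to B\) be a ring homomorphism such that
  \begin{enumerate}[label=\textup{(Q\arabic*)}]
  \item \label{Q1} for each \(b\in B\) there is \(p\in P\) with
    \(b\,\pi(F_p)\subseteq\pi(L)\);
  \item \label{Q2} for each \(f\in\ker\pi\) there is \(p\in P\) with
    \(fF_p=0\).
  \end{enumerate}
  Then the action of~\(L\) on a covariant module~\(E\) extends
  uniquely along~\(\pi\) to an action of~\(B\).  Any \(L\)-linear map
  between covariant modules is \(B\)-linear.
\end{proposition}

\begin{proof}
  Since \(E=F_pE\) for all~\(p\), \ref{Q2} shows that \(\ker\pi\)
  annihilates~\(E\).  So \(E\) is a module over the subring
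  \(\pi(L)\subseteq B\).  For \(b\in B\), define the right ideal
  \[
    J_b\defeq\{f\in L : b\,\pi(f)\in\pi(L)\}.
  \]
  It contains some~\(F_p\) by~\ref{Q1}.  We claim that there is an
  additive map \(T_b\colon E\to E\) with
  \begin{equation}
    \label{eq:extend}
    T_b(f\xi)=\bigl(b\,\pi(f)\bigr)\xi
    \qquad\text{for all } f\in J_b,\ \xi\in E.
  \end{equation}
  The right hand side is biadditive and \(F_1\)-balanced in
  \((f,\xi)\in F_p\times E\).  As \(F_p\otimes_{F_1}E\cong E\), there
  is~\(T_b\) that satisfies~\eqref{eq:extend} for \(f\in F_p\), and
  hence for \(f\in F_pL\).  Now let \(f\in J_b\).  Applying~\ref{O1}
  to the degrees occurring in~\(f\), one after the other, we
  find~\(q\) with \(fF_q\subseteq F_pL\).  If \(f'\in F_q\) and
  \(\xi\in E\), then
  \[
    T_b(ff'\xi)=\bigl(b\,\pi(ff')\bigr)\xi
    =\bigl(b\,\pi(f)\bigr)f'\xi.
  \]
  This proves the claim because \(F_qE=E\).

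  Since \(J_bE=E\), \eqref{eq:extend} determines~\(T_b\).  It shows
  that \(T_{\pi(f)}\) is multiplication by~\(f\), and that
  \(T_{b+c}=T_b+T_c\) on \(F_pE=E\) for
  \(F_p\subseteq J_b\cap J_c\).  Next choose
  \(F_p\subseteq J_c\cap J_{bc}\).  For \(f\in F_p\), write
  \(c\,\pi(f)=\pi(f')\).  Then \(f'\in J_b\) and
  \[
    T_bT_c(f\xi)=T_b(f'\xi)=\bigl(bc\,\pi(f)\bigr)\xi=T_{bc}(f\xi).
  \]
  So \(b\mapsto T_b\) is an action of~\(B\).  Any extension of the
  action of~\(L\) satisfies~\eqref{eq:extend}, and any \(L\)-linear
  map is compatible with this formula.
\end{proof}

\section{Steinberg bimodules of a diagram}
\label{sec:bimodules}

We now define the graded ring of a diagram of groupoid
correspondences.  Let \(R\) be a unital ring.  Let \(\G\) be an ample
groupoid, that is, \(\G\) is \'etale and \(\G^0\) is Hausdorff with a
base of compact open sets.  Compact sets need not be Hausdorff.

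A \emph{proper correspondence} on~\(\G\) is a space~\(\mathcal Y\)
with commuting left and right \(\G\)-actions, with anchor maps \(r\)
and~\(s\), such that \(s\) is a local homeomorphism, the right action
is free and proper, and \(r\) induces a proper map
\(r_*\colon\mathcal Y/\G\to\G^0\).  Then \(\mathcal Y/\G\) is
Hausdorff and the orbit map \(\Pi\colon\mathcal Y\to\mathcal Y/\G\) is
a local homeomorphism; and the orbit map of any \(\G\)-action is open
(see \cite[Section~2]{AKM}).  For a left \(\G\)-space~\(\mathcal Z\),
let \(\mathcal Y\circ\mathcal Z\) be the quotient of
\(\mathcal Y\times_{s,r}\mathcal Z\) by \((yg,z)\sim(y,gz)\) for
\(g\in\G\).

\begin{definition}
  \label{def:diagram}
  A \emph{proper diagram} over~\(P\) consists of proper
  correspondences~\(\X_p\) on~\(\G\) with \(\X_1=\G\) and associative
  multiplication maps \(\X_p\times_{s,r}\X_q\to\X_{pq}\) that induce
  isomorphisms of correspondences \(\X_p\circ\X_q\cong\X_{pq}\).  For
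  \(p=1\) or \(q=1\), these maps are the given actions.
\end{definition}

We fix a proper diagram and let \(\X\defeq\bigsqcup_p\X_p\).  A
\emph{slice} is a compact open subset of some~\(\X_p\) on which \(s\)
and~\(\Pi\) are injective.  Slices are Hausdorff and form a base
of~\(\X\).  The letter~\(K\) always denotes a compact open subset
of~\(\G^0\).

\begin{lemma}
  \label{lem:product}
  If \(U\subseteq\X_p\) and \(V\subseteq\X_q\) are slices, so is
  \(UV\subseteq\X_{pq}\), and each of its elements is of the
  form~\(uv\) for unique \(u\in U\), \(v\in V\).
\end{lemma}

\begin{proof}
  The multiplication is continuous and open, and \(U\times_{s,r}V\) is
  closed in \(U\times V\).  So \(UV\) is compact and open.  Let
  \(uv,u'v'\in UV\).  If \(s(uv)=s(u'v')\), then \(v=v'\), hence
  \(s(u)=s(u')\) and \(u=u'\).  If \(u'v'=uvg\) with \(g\in\G\), then
  \(u'=uh\) and \(v'=h^{-1}vg\) for some \(h\in\G\).  So \(u'=u\), the
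  arrow~\(h\) is a unit, and \(v'=v\).
\end{proof}

Let \(Y\) be a space with a base of compact open sets.  Its
\emph{Steinberg module} \(A_R(Y)\) is the \(R\)-linear span of the
characteristic functions \(\one V\colon Y\to R\) of compact Hausdorff
open subsets~\(V\).  Any open cover of such a set~\(V\) is refined by
a finite partition into compact open sets.  Indeed, take a finite
refinement by compact open sets \(V_i\subseteq V\); these are closed
in~\(V\), so we may pass to \(V_i\setminus\bigcup_{j<i}V_j\).  In
particular, \(F_p\defeq A_R(\X_p)\) is spanned by the functions
\(\one U\) for slices \(U\subseteq\X_p\).

Give \(L\defeq\bigoplus_pF_p\) the convolution product
\((ff')(w)\defeq\sum_{xy=w}f(x)f'(y)\).  By Lemma~\ref{lem:product},
\[
  (a\one U)(a'\one V)=aa'\one{UV}
\]
for slices \(U,V\) and \(a,a'\in R\).  So \(L\) is a graded ring, and
the idempotents~\(\one K\) are local units for it.  The subring~\(F_1\)
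is the Steinberg algebra of~\(\G\) (see~\cite{Steinberg}), and the
products \(F_p\times F_q\to F_{pq}\) are those in the diagram of
Steinberg bimodules in~\cite{MRY}.

For a right \(F_1\)-submodule \(M\subseteq F_p\), let \(O(M)\) be the
union of all slices~\(Z\) with \(\one Z\in M\).

\begin{lemma}
  \label{lem:span}
  The open set \(O(M)\) is invariant under the right \(\G\)-action.
  If \(V\subseteq O(M)\) is a slice, then \(R\one V\subseteq M\).
\end{lemma}

\begin{proof}
  If \(\one Z\in M\), then \(\one{ZW}\in M\) for all slices
  \(W\subseteq\G\).  This gives the invariance.  Partitioning~\(V\),
  we may assume \(V\subseteq Z\) with \(\one Z\in M\).  Then
  \(a\one V=\one Z\cdot a\one{s(V)}\in M\) for all \(a\in R\).
\end{proof}

The set \(r_*^{-1}(K)\subseteq\X_p/\G\) is compact, Hausdorff and
open, and it is covered by images of slices.  So there are slices
\(U_1,\dotsc,U_n\subseteq\X_p\) with
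\(r_*^{-1}(K)=\bigsqcup_i\Pi(U_i)\).  We call them a \emph{frame}
in~\(\X_p\) over~\(K\).

\begin{lemma}
  \label{lem:frame}
  We have \(F_pF_q=F_{pq}\) for all \(p,q\in P\), and
  \(\one KF_p=\sum_i\one{U_i}F_1\) for any frame~\((U_i)\) in~\(\X_p\)
  over~\(K\).
\end{lemma}

\begin{proof}
  Use Lemma~\ref{lem:span}.  The products of slices in \(\X_p\)
  and~\(\X_q\) cover~\(\X_{pq}\), so \(O(F_pF_q)=\X_{pq}\).  The set
  \(O(\sum_i\one{U_i}F_1)\) contains \(\bigcup_iU_i\G\), and hence all
  slices~\(KV\) for \(V\subseteq\X_p\).  Finally,
  \(\one K\one{U_i}=\one{U_i}\).
\end{proof}

So Section~\ref{sec:quotients} applies to~\(L\).  The covariance ring
of the diagram is, by definition, that of~\(L\).

\begin{remark}
  \label{rem:proper}
  Let \((U_i)\) be a frame in~\(\X_p\) over~\(K\) and let
  \(f_i\in\one{s(U_i)}F_q\).  The value of \(\sum_i\one{U_i}f_i\)
  at~\(uy\) for \(u\in U_j\), \(y\in\X_q\) is~\(f_j(y)\).  So this sum
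  determines the~\(f_i\).  With Lemma~\ref{lem:frame}, it follows that
  \(\one KF_p\cong\bigoplus_i\one{s(U_i)}F_1\) and that
  \(F_p\otimes_{F_1}F_q\cong F_{pq}\).  Thus \((F_p)\) is a diagram of
  proper bimodules, as shown in \cite[Section~3]{MRY}.  We use this
  only in Section~\ref{sec:consequences}.
\end{remark}

\section{The groupoid model}
\label{sec:model}

We recall the construction of the groupoid model from
\cite[Chapter~3]{Albandik} and \cite[Section~8]{Meyer}, see also
\cite[Section~6]{MRY}.  Then we map~\(L\) to its Steinberg algebra.

The truncation maps \(\X_{pq}/\G\to\X_p/\G\),
\(\Pi(xy)\mapsto\Pi(x)\) for \(x\in\X_p\), \(y\in\X_q\), form a
projective system.  It is cofiltered by \ref{O1} and~\ref{O2}.  Let
\(\Omega\) be its limit.  We write \(\omega_p\in\X_p/\G\) for the
components of \(\omega\in\Omega\), and we identify
\(\X_1/\G=\G^0\).  Concatenation defines \(x\omega\in\Omega\) for
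\(x\in\X_p\) with \(s(x)=\omega_1\).  It satisfies
\((x\omega)_p=\Pi(x)\) and \(x(y\omega)=(xy)\omega\), and it induces
homeomorphisms \(\X_p\circ\Omega\cong\Omega\)
(see \cite[Lemma~8.5]{Meyer}).  So a slice \(Z\subseteq\X_p\) defines
the \emph{cylinder}
\[
  Z\Omega=\{\omega\in\Omega:\omega_p\in\Pi(Z)\}.
\]
Cylinders form a base of the Hausdorff space~\(\Omega\).  They are
compact because each is closed in a set
\(K\Omega=\varprojlim r_*^{-1}(K)\).

For \(p,q\in P\), let \(Y_{p,q}\) be the space of triples
\((x,\omega,y)\in\X_p\times\Omega\times\X_q\) with
\(s(x)=\omega_1=s(y)\), modulo \((x,g\omega,y)\sim(xg,\omega,yg)\) for
\(g\in\G\).  For \(t\in P\), there is a map
\[
  Y_{p,q}\to Y_{pt,qt},\qquad
  (x,z\eta,y)\mapsto(xz,\eta,yz)\quad\text{for }z\in\X_t.
\]
Let \(G\) be the group completion of~\(P\).  The \emph{groupoid model}
is the disjoint union of filtered inductive limits
\[
  \GM\defeq\bigsqcup_{\gamma\in G}\GM_\gamma,\qquad
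  \GM_\gamma\defeq\varinjlim_{pq^{-1}=\gamma}Y_{p,q}.
\]
It is an ample groupoid with object space~\(\Omega\).  The class
\([x,\omega,y]\) is an arrow from~\(y\omega\) to~\(x\omega\), the
product is given by \([x,\omega,y][y,\omega,z]=[x,\omega,z]\), and the
maps \(Y_{p,q}\to\GM\) are local homeomorphisms (see
\cite[Lemma~3.9 and Proposition~3.10]{Albandik} and
\cite[Theorems 8.10 and~8.18]{Meyer}).

Let \([x,\omega]\defeq[x,\omega,\omega_1]\), an arrow from~\(\omega\)
to~\(x\omega\).  Since \([x,y\omega]=[xy,\omega,y]\), we get
\begin{equation}
  \label{eq:fractions}
  [x,y\omega][y,\omega]=[xy,\omega],\qquad
  [x,\omega,y]=[x,\omega][y,\omega]^{-1}.
\end{equation}
So every arrow is a fraction.  The next lemma says when two numerators
are equal.

\begin{lemma}
  \label{lem:equal}
  If \([x,\omega]=[x',\omega]\), then \(\omega=y\eta\) for some
  \(y\in\X\), \(\eta\in\Omega\) with \(xy=x'y\).
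\end{lemma}

\begin{proof}
  Let \(x\in\X_p\), \(x'\in\X_{p'}\).  Since the limit is filtered,
  the two triples have the same image in some
  \(Y_{pt,t}=Y_{p't,t}\).  Write \(\omega=y\eta\) with \(y\in\X_t\).
  Then \((x'y,\eta,y)=(xyg,g^{-1}\eta,yg)\) for some \(g\in\G\).  The
  last entry forces~\(g\) to be a unit.
\end{proof}

Let \(B\defeq A_R(\GM)\).  It is spanned by the functions \(\one W\)
for compact open bisections \(W\subseteq\GM\), and
\(\one W\one{W'}=\one{WW'}\).  For a slice~\(U\), let
\[
  \widehat U\defeq\{[x,\omega]:x\in U,\ s(x)=\omega_1\}.
\]

\begin{lemma}
  \label{lem:pi}
  The set~\(\widehat U\) is a compact open bisection with source
  \(s(U)\Omega\) and range~\(U\Omega\), and
  \(\widehat U\widehat V=\widehat{UV}\).  There is an \(R\)-linear
  ring homomorphism \(\pi\colon L\to B\) with
  \(\pi(\one U)=\one{\widehat U}\) for all slices~\(U\).  The
  idempotents \(\pi(\one K)=\one{K\Omega}\) are local units for~\(B\).
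\end{lemma}

\begin{proof}
  The map \((x,\omega)\mapsto[x,\omega]\) is continuous and open, so
  \(\widehat U\) is compact and open.  The source map is injective on
  it because \(s|_U\) is injective.  If \(x\omega=x'\omega'\) with
  \(x,x'\in U\), then \(x'=xg\) and \(\omega'=g^{-1}\omega\) for some
  \(g\in\G\).  Then \(x=x'\) and \(g\) is a unit, so the range map is
  injective as well.  The product formula follows
  from~\eqref{eq:fractions}.  For \(f\in L\) and an arrow~\(h\) with
  source~\(\omega\), let \(\pi(f)(h)\) be the sum of~\(f(x)\) over all
  \(x\in\X\) with \([x,\omega]=h\).  This is linear in~\(f\) and gives
  \(\pi(\one U)=\one{\widehat U}\).  So \(\pi\) is multiplicative.
  The last claim holds because every compact subset of~\(\Omega\) lies
  in some~\(K\Omega\).
\end{proof}

\section{The Steinberg algebra of the groupoid model}
\label{sec:main}

We are going to show that \(\pi\) is covariant and satisfies \ref{Q1}
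and~\ref{Q2}.  Given a frame \((U_i)\) over~\(K\), let
\(u_i\defeq\one{\widehat U_i}\) and
\(u_i^*\defeq\one{\widehat U_i^{-1}}\).  The ranges of the
bisections~\(\widehat U_i\) partition~\(K\Omega\).  So
\begin{equation}
  \label{eq:CK}
  \sum_iu_iu_i^*=\pi(\one K),\qquad
  u_i^*u_j=\delta_{ij}\,\pi(\one{s(U_i)}).
\end{equation}

\begin{lemma}
  \label{lem:covariant}
  Any nondegenerate left \(B\)-module~\(E\) is a covariant
  \(L\)-module.
\end{lemma}

\begin{proof}
  Fix~\(p\) and use frames in~\(\X_p\) over large sets~\(K\).  Any
  \(\xi\in E\) is of the form
  \(\pi(\one K)\xi=\sum_iu_i(u_i^*\xi)\).  So
  \(F_p\otimes_{F_1}E\to E\) is surjective.  By
  Lemma~\ref{lem:frame}, any element of \(F_p\otimes_{F_1}E\) is of
  the form \(\sum_i\one{U_i}\otimes\xi_i\), and we may assume
  \(\xi_i=\pi(\one{s(U_i)})\xi_i\).  If \(\sum_iu_i\xi_i=0\), then
  multiplication by~\(u_j^*\) gives \(\xi_j=0\) for all~\(j\).
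\end{proof}

The following lemma reduces \ref{Q1} and~\ref{Q2} to statements about
one point of~\(\Omega\).

\begin{lemma}
  \label{lem:compact}
  Let \(J\subseteq L\) be a right ideal.  Assume that
  \begin{enumerate}
  \item \label{en:support} for some~\(K\), the ideal~\(J\)
    contains~\(\one Z\) for all slices~\(Z\) with \(KZ=\emptyset\);
  \item \label{en:local} for each \(\omega\in\Omega\) there is a
    slice~\(Z\) with \(\omega\in Z\Omega\) and \(\one Z\in J\).
  \end{enumerate}
  Then \(F_p\subseteq J\) for some \(p\in P\).
\end{lemma}

\begin{proof}
  Let \(O_p\defeq O(J\cap F_p)\) and let \(C_p\subseteq\X_p/\G\) be
  the complement of~\(\Pi(O_p)\).  This is closed, and contained in
  \(r_*^{-1}(K)\) by~\ref{en:support}.  So it is compact and
  Hausdorff.  Since \(J\) is a right ideal,
  \(O_p\X_q\subseteq O_{pq}\).  So truncation maps \(C_{pq}\)
  to~\(C_p\).  Condition~\ref{en:local} says that \(\varprojlim C_p\)
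  is empty.  By Tychonoff's Theorem, a cofiltered limit of nonempty
  compact Hausdorff spaces is nonempty.  So some~\(C_p\) is empty.
  Now Lemma~\ref{lem:span} gives \(O_p=\X_p\) and \(F_p\subseteq J\).
\end{proof}

In the next two proofs, we use that two slices or bisections \(U,V\)
have the same restriction to the open set \(s(U\cap V)\).  We never
need this set to be closed.  This is why non-Hausdorff groupoids cause
no extra work.

\begin{lemma}
  \label{lem:Q1}
  The homomorphism~\(\pi\) satisfies~\ref{Q1}.
\end{lemma}

\begin{proof}
  The elements \(b\in B\) that satisfy~\ref{Q1} form a left
  \(R\)-submodule by~\ref{O1}.  So we may assume \(b=\one W\) for a
  compact open bisection~\(W\).  We apply Lemma~\ref{lem:compact} to
  \(J_b=\{f\in L:b\,\pi(f)\in\pi(L)\}\).  Condition~\ref{en:support}
  holds for any~\(K\) with \(b=b\,\pi(\one K)\).

  Let \(\omega\in\Omega\).  If \(\omega\notin s(W)\), choose a
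  cylinder \(Z\Omega\ni\omega\) disjoint from the compact set
  \(s(W)\).  Then \(b\,\pi(\one Z)=0\).  Otherwise, \(W\) contains an
  arrow \([x,\eta][y,\eta]^{-1}\) with \(y\eta=\omega\).  Choose
  slices \(U\ni x\) and \(V\ni y\).  Both \(W\widehat V\)
  and~\(\widehat U\) contain \([x,\eta]\).  So they agree over a
  cylinder \(Z\Omega\ni\eta\), and
  \(W\widehat V\widehat Z=\widehat U\widehat Z\).  Thus
  \(b\,\pi(\one{VZ})=\pi(\one{UZ})\) and \(\omega\in VZ\Omega\).  This
  verifies~\ref{en:local}.
\end{proof}

\begin{lemma}
  \label{lem:Q2}
  The homomorphism~\(\pi\) satisfies~\ref{Q2}.
\end{lemma}

\begin{proof}
  Let \(f=\sum_{i=1}^na_i\one{U_i}\in\ker\pi\) with slices~\(U_i\) and
  nonzero \(a_i\in R\).  We apply Lemma~\ref{lem:compact} to the right
  annihilator of~\(f\).  Condition~\ref{en:support} holds for
  any~\(K\) with \(f=f\one K\).  We prove~\ref{en:local} for all \(f\)
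  and~\(\omega\) by induction on~\(n\).  The case \(n=0\) is trivial.

  Let \(n\ge1\).  We claim that there is a slice~\(V\) with
  \(\omega\in V\Omega\) such that \(U_nV=\emptyset\) or \(U_nV=U_jV\)
  for some \(j<n\).  If \(\omega_1\notin s(U_n)\), take a compact open
  neighbourhood~\(V\) of~\(\omega_1\) in \(\G^0\setminus s(U_n)\).
  Otherwise, \(\widehat U_n\) contains an arrow \([x,\omega]\) with
  \(x\in U_n\).  Since \(\pi(f)\) vanishes there and \(a_n\neq0\), we
  have \([x,\omega]=[x',\omega]\) for some \(x'\in U_j\), \(j<n\).  By
  Lemma~\ref{lem:equal}, \(\omega=y\eta\) with \(xy=x'y\).  Choose a
  slice \(V\ni y\).  Both \(U_nV\) and \(U_jV\) contain~\(xy\), so
  they agree over a neighbourhood of~\(s(y)\).  Shrinking~\(V\)
  around~\(y\) makes them equal.  This proves the claim.

  Now \(f\one V\in\ker\pi\) is a linear combination of fewer
  than~\(n\) characteristic functions of slices.  Write
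  \(\omega=y\eta\) with \(y\in V\).  By induction, there is a
  slice~\(Z\) with \(\eta\in Z\Omega\) and \(f\one V\one Z=0\).  Then
  \(\omega\in VZ\Omega\) and \(f\one{VZ}=0\).
\end{proof}

\begin{theorem}
  \label{the:main}
  Let \(R\) be a unital ring, let \((\X_p)\) be a proper diagram of
  ample groupoid correspondences over an Ore monoid, and let \(\GM\)
  be its groupoid model.
  \begin{enumerate}
  \item \label{en:modules} Restriction along~\(\pi\) is an isomorphism
    from the category of nondegenerate left \(A_R(\GM)\)-modules onto
    the category of covariant \(L\)-modules.
  \item \label{en:ring} The Steinberg algebra \(A_R(\GM)\) with the
    representation~\(\pi\) is a covariance ring for the diagram of
    bimodules \((A_R(\X_p))_{p\in P}\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Restriction gives covariant modules by Lemma~\ref{lem:covariant}.
  Proposition~\ref{pro:extend} applies by Lemmas \ref{lem:Q1}
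  and~\ref{lem:Q2} and provides the inverse functor.  The extended
  module is nondegenerate because \(E=F_1E\).  This
  proves~\ref{en:modules}.

  If \(\varphi\colon B\to D\) is nondegenerate, then
  \(\varphi\circ\pi\) is covariant by~\ref{en:modules}.  In
  particular, \(\pi\) is covariant.  Conversely, let
  \(\nu\colon L\to D\) be a covariant representation.
  By~\ref{en:modules}, the left action of~\(L\) on~\(D\) extends
  uniquely to~\(B\).  Right multiplication by \(d\in D\) is
  \(L\)-linear, hence \(B\)-linear.  So if \(b=b\,\pi(\one K)\), then
  \[
    b\cdot d=b\cdot(\nu(\one K)d)=(b\cdot\nu(\one K))\,d.
  \]
  Thus \(b\) acts as left multiplication by an element
  \(\varphi(b)\in D\), which is unique because \(D\) has local units.
  Then \(\varphi\) is a nondegenerate homomorphism with
  \(\varphi\circ\pi=\nu\).  It is the only one because the extended
  action is unique.
\end{proof}

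Since \(\varphi(\pi(\one K))=\nu(\one K)\), the theorem remains true
if both \(\nu\) and~\(\varphi\) are required to be nondegenerate on
the right as well.

\section{Bicategorical limits and inductive limits}
\label{sec:consequences}

In this section, we derive the other two formulations of the theorem.
Consider the bicategory of rings with local units and nondegenerate
bimodules.  A bimodule~\(E\) is \emph{proper} if \(eE\) is a finitely
generated projective right module for each idempotent~\(e\) in the
left ring.

\begin{corollary}
  \label{cor:limit}
  The ring \(A_R(\GM)\) is a limit of the diagram~\((F_p)\), both in
  this bicategory and in the subbicategory of proper bimodules.
\end{corollary}

\begin{proof}
  A cone with summit~\(D\) is a nondegenerate
  \(F_1,D\)-bimodule~\(E\) with coherent bimodule isomorphisms
  \(F_p\otimes_{F_1}E\cong E\).  Equivalently, it is an
  \(L,D\)-bimodule that is covariant on the left and nondegenerate on
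  the right.  By Theorem~\ref{the:main}.\ref{en:modules}, restriction
  identifies the category of nondegenerate \(B,D\)-bimodules with the
  category of these cones.  This commutes with tensor products on the
  right, so it is natural in~\(D\).  Properness over \(F_1\) or~\(B\)
  may be tested on the local units \(\one K\) or~\(\pi(\one K)\),
  respectively.  So the two notions agree.
\end{proof}

The universal cone is~\(B\) with the maps
\(\one U\otimes\one W\mapsto\one{\widehat UW}\).  It comes from the
cone \(\X_p\circ\GM\cong\GM\), \((x,h)\mapsto[x,r(h)]h\), which
makes~\(\GM\) a limit of the diagram of groupoid correspondences (see
\cite[Section~10]{Meyer}).  So passing to Steinberg algebras preserves
this limit.

Next let \(M_{p,q}\) be the group of right \(F_1\)-linear maps
\(T\colon F_q\to F_p\) for which there is~\(K\) with
\(T(f)=T(\one Kf)\) for all \(f\in F_q\).  For \(t\in P\), define
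\(T_t\in M_{pt,qt}\) by \(T_t(ff')\defeq T(f)f'\) for \(f\in F_q\),
\(f'\in F_t\); this is possible by Remark~\ref{rem:proper}.  The
covariance ring is realised in \cite[Section~5]{MRY} as
\[
  \OO_{\mathcal F}\defeq
  \bigoplus_{\gamma\in G}\ \varinjlim_{pq^{-1}=\gamma}M_{p,q},
\]
with the product induced by composition.  We compare this ring
to~\(B\) without assuming its universal property.

\begin{corollary}
  \label{cor:inductive}
  There is a unique graded isomorphism
  \(\varrho\colon\OO_{\mathcal F}\to A_R(\GM)\) with
  \(\varrho(T)\pi(f)=\pi(T(f))\) for all \(T\in M_{p,q}\),
  \(f\in F_q\).
\end{corollary}

\begin{proof}
  Given \(T\) and~\(K\) as above, choose a frame \((U_i)\) in~\(\X_q\)
  over~\(K\) and let
  \[
    \varrho(T)\defeq\sum_i\pi\bigl(T(\one{U_i})\bigr)u_i^*
    \in A_R(\GM_{pq^{-1}}).
  \]
  For \(f\in F_q\), write \(\one Kf=\sum_i\one{U_i}c_i(f)\) with
  unique \(c_i(f)\in\one{s(U_i)}F_1\), by Remark~\ref{rem:proper}.
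  Then \(u_i^*\pi(f)=\pi(c_i(f))\) by~\eqref{eq:CK}, and so
  \(\varrho(T)\pi(f)=\pi(T(f))\).  This identity
  determines~\(\varrho(T)\) because \(\pi(F_q)B=B\).  It follows that
  \(\varrho\) is compatible with sums, composition and the maps
  \(T\mapsto T_t\).  So it is a graded homomorphism.

  If \(\varrho(T)=0\), then \(T(\one{U_i})\in\ker\pi\) for all~\(i\).
  By~\ref{Q2}, some~\(F_t\) annihilates all these elements on the
  right.  Then \(T_t=0\).  So \(\varrho\) is injective.

  For \(b\in B\), choose \(K\) and~\(q\) with \(b=b\,\pi(\one K)\) and
  \(b\,\pi(F_q)\subseteq\pi(L)\), and a frame in~\(\X_q\) over~\(K\).
  Then \(b=\sum_ibu_iu_i^*\) is a sum of elements \(\pi(f')u_i^*\)
  with homogeneous \(f'\in L\).  Such an element is~\(\varrho(T)\) for
  \(T(f)\defeq f'c_i(f)\).  So \(\varrho\) is surjective.
\end{proof}

Any homomorphism \(\OO_{\mathcal F}\to B\) that restricts to~\(\pi\)
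on \(F_p\cong M_{p,1}\) satisfies the identity in the corollary.  So
\(\varrho\) is the homomorphism in the main theorem of~\cite{MRY}.

\end{document}
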